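\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title{Stabilizing a monodromy without the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Colin and Honda that every
open book has a positive stabilization with connected binding and
right-veering, pseudo-Anosov monodromy. The classical intersection
inequality for Dehn twists takes the place of the curve complex and
of geodesic laminations.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact, connected, oriented surface with one or more
boundary components, and let $h$ be a diffeomorphism of $S$ fixing
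$\bdry S$ pointwise. We regard $h$ up to isotopy rel boundary, and
keep the name $h$ for its extension by the identity to any larger
surface. The right-handed Dehn twist about a simple closed curve
$\gamma$ is written $R_\gamma$.

Attach a band $B$ to $\bdry S$ so as to obtain an oriented surface,
and choose a simple closed curve $\gamma\subset S\cup B$ which
crosses the co-core of $B$ exactly once. Passing from $(S,h)$ to
$(S\cup B,R_\gamma h)$ is an {\em elementary (positive)
stabilization}. The result of finitely many such moves is a {\em
stabilization} of $(S,h)$.

Following Honda, Kazez and Mati\'c~\cite{HKM}, we call $h$ {\em
right-veering} if, for each properly embedded oriented arc $\alpha$,
either $h(\alpha)$ is isotopic to $\alpha$ rel endpoints, or
$h(\alpha)$ leaves the initial point on the right of $\alpha$ once
the two arcs are in minimal position.

This note gives a new proof of the following result.

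\begin{thm}[Colin--Honda \cite{CH}]\label{thm:main}
Every pair $(S,h)$ has a stabilization $(S',h')$ such that $\bdry S'$
is connected, $h'$ is right-veering, and $h'$ is freely homotopic to
a pseudo-Anosov homeomorphism.
\end{thm}

The interest of the theorem comes from contact topology. A pair
$(S,h)$ is the page and monodromy of an open book decomposition of a
closed oriented $3$-manifold, with binding $\bdry S$.
Giroux~\cite{Gi} showed that every positive co-oriented contact
structure on such a manifold is carried by an open book, and that
stabilizing the open book does not change the contact structure up to
isotopy. Hence:

\begin{cor}[\cite{CH}]
A positive co-oriented contact structure on a closed, connected,
oriented $3$-manifold is carried by some open book with connected
binding and with right-veering monodromy freely homotopic to a
pseudo-Anosov homeomorphism.
\end{cor}

The right-veering property is supplied by \cite{HKM}, both in
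\cite{CH} and here; the problem is to make the monodromy
pseudo-Anosov. Colin and Honda stabilize along an arc associated to a
curve which $h$ moves very far in the curve complex. They find this
curve by approximating a minimal filling lamination, using either
theorems of Masur--Minsky and Klarreich or a limiting argument going
back to Kobayashi. They then exclude invariant multicurves by putting
them in a normal form near the band and counting intersections case
by case. Periodic maps are excluded separately, and the argument is
run a second time to reconnect the boundary.

We keep their idea of testing an invariant family of curves by its
intersection numbers, but attach two bands at once. The new monodromy
has the form $R_bhR_a$, where $b$ is an explicit curve which winds
many times around the old boundary $\bdry S$. The winding makes the
intersection number of $h(a)$ and $b$ large. It also commutes with
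$h$, so the error that $h$ contributes to our estimates stays
bounded. A single computation then shows that $R_bhR_a$ has no
periodic curve. Besides \cite{HKM} and the Nielsen--Thurston
classification, we use only the bigon criterion, the existence of a
filling pair of curves on a closed surface, and the textbook
inequality stated as Lemma~\ref{lemma:twist}.

The computation is a variant of the ping-pong arguments which
Ivanov~\cite{Iv} and Hamidi-Tehrani~\cite{HT} base on that
inequality, and its model is Thurston's construction of pseudo-Anosov
maps from two twists~\cite{Th}. Long--Morton~\cite{LM} and
Fathi~\cite{Fa} obtain pseudo-Anosov maps by composing a given map
with high powers of a twist, whereas a stabilization allows only the
first power.

\section{Intersection numbers and Dehn twists}

In this section $\Sigma$ is a compact, connected, oriented surface. A
{\em curve} is a simple closed curve in $\Sigma$ which is neither
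null-homotopic nor boundary-parallel, and a {\em multicurve} is a
finite union $D=d_1\cup\dots\cup d_k$ of disjoint curves. Equalities
between curves, or between diffeomorphisms, hold up to isotopy. The
geometric intersection number $i(x,y)$ is the least number of
crossings between loops freely homotopic to $x$ and $y$. We put
$i(x,D)=\sum_j i(x,d_j)$ and $R_D=R_{d_1}\cdots R_{d_k}$.

The following inequality goes back to \cite{FLP}; in this form it is
one half of \cite[Proposition~3.4]{FM}.

\begin{lemma}\label{lemma:twist}
Let $T=R_{d_1}^{n_1}\cdots R_{d_k}^{n_k}$, where the curves $d_j$ are
disjoint and the integers $n_j$ all have the same sign. Then, for all
curves $x$ and $\delta$,
$$\sum_j |n_j|\, i(x,d_j)\, i(\delta,d_j)\leq
i(\delta,x)+i(\delta,T(x)).$$
\end{lemma}

We say that a curve $a$ and a multicurve $D$ {\em fill} $\Sigma$ if
they are transverse and the graph $a\cup D$ cuts $\Sigma$ into
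polygons with at least four sides and collars of the components of
$\bdry\Sigma$. In that case the graph is connected. Moreover $a$ and
$D$ form no bigon, since an innermost one would be a two-sided
region. The bigon criterion \cite[Proposition~1.7]{FM}, which says
that transverse curves are in minimal position exactly when they form
no bigon, therefore gives
\begin{equation}\label{eq:meets}
i(a,d)\geq 1\quad\mbox{for every component $d$ of $D$.}
\end{equation}

The next fact is also standard, and we include its proof.

\begin{lemma}\label{lemma:fill}
Suppose $a$ and $D$ fill $\Sigma$. Then $i(\delta,a)+i(\delta,D)>0$
for every curve $\delta$. For each curve $x$ there is a constant $K$
such that
$$i(\delta,x)\leq K\big(i(\delta,a)+i(\delta,D)\big)
\quad\mbox{for every curve $\delta$.}$$
\end{lemma}

\begin{proof}
Let $G=a\cup D$. Isotope $\delta$ to be transverse to $G$, away from
the vertices, with $|\delta\cap G|$ as small as possible. Suppose
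$\delta$ and $a$ form a bigon, and take an innermost one. An arc of
$D$ entering it through $a$ must leave through $\delta$, so pushing
$\delta$ across it lowers $|\delta\cap G|$, which is impossible. The
same holds with $a$ and $D$ exchanged. Thus $|\delta\cap
G|=i(\delta,a)+i(\delta,D)$.

The regions of $\Sigma-G$ are disks and boundary collars. Hence
$\delta$ meets $G$, and $x$ is freely homotopic to a closed edge path
in $G$. If this path uses each edge at most $K$ times, then it
crosses $\delta$ at most $K|\delta\cap G|$ times.
\end{proof}

We now come to the main point.

\begin{lemma}\label{lemma:key}
Suppose $\chi(\Sigma)<0$ and that $a$ and $D$ fill $\Sigma$. Let $h$
be an orientation-preserving diffeomorphism of $\Sigma$ with $h(c)=c$
for some component $c$ of $D$, and put $b_n=R_c^nR_D(a)$. Then, for
all sufficiently large $n$, the map $R_{b_n}hR_a$ is freely isotopic
to a pseudo-Anosov homeomorphism.
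\end{lemma}

\begin{proof}
We first find a constant $K$ such that, for all curves $\delta$ and
all $n\geq 0$,
\begin{equation}\label{eq:K}
\begin{aligned}
i(\delta,h(a))&\leq K\big(i(\delta,a)+i(\delta,D)\big),\\
i(\delta,h^{-1}(b_n))&\leq K\big(i(\delta,b_n)+i(\delta,D)\big).
\end{aligned}
\end{equation}
The pair $(b_0,D)$ is the image of $(a,D)$ under $R_D$, so it also
fills, and Lemma~\ref{lemma:fill} provides $K$ for $n=0$. The twist
$R_c$ preserves $D$, and it commutes with $h$ because $h(c)=c$.
Replacing $\delta$ by $R_c^{-n}(\delta)$ therefore turns the
inequality for $b_0$ into the one for $b_n$, with the same $K$.

Since $i(b_0,c)=i(h(a),c)=i(a,c)\geq 1$, Lemma~\ref{lemma:twist} with
$T=R_c^n$ gives $n\leq i(h(a),b_0)+i(h(a),b_n)$. So, for all large
$n$,
$$N:=i(h(a),b_n)=i(a,h^{-1}(b_n))>3K+1.$$
Fix such an $n$, and write $b=b_n$ and $f=R_bhR_a$.

By the Nielsen--Thurston classification \cite{Th,FLP}, $f$ is freely
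isotopic to a periodic, reducible or pseudo-Anosov map. In the first
two cases $f^p(\delta)=\delta$ for some curve $\delta$ and some
$p\geq 1$. Suppose this happens, and define
$$\ell(x)=\sum_{j=0}^{p-1} i(f^j(\delta),x),\qquad
L=\ell(a)+\ell(b).$$
Then $\ell(f(x))=\ell(x)$ for every $x$. By summing over $j$, we may
use Lemma~\ref{lemma:twist} and \eqref{eq:K} with $\ell$ in place of
$i(\delta,\cdot)$. Apply Lemma~\ref{lemma:twist} to the three
identities
$$R_c^nR_D(a)=b,\qquad R_b(h(a))=f(a),\qquad
R_a^{-1}(h^{-1}(b))=f^{-1}(b).$$
Using \eqref{eq:meets} for the first, and the invariance of $\ell$
for the other two, we get
\begin{align*}
\ell(D)&\leq \ell(a)+\ell(b)=L,\\
N\ell(b)&\leq \ell(h(a))+\ell(a),\\
N\ell(a)&\leq \ell(h^{-1}(b))+\ell(b).
\end{align*}
Add the last two inequalities, then apply \eqref{eq:K} and the first:
$$NL\leq K\big(L+2\ell(D)\big)+L\leq (3K+1)L.$$
Since $N>3K+1$, this forces $L=0$, and so $\ell(a)=\ell(D)=0$. In
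particular $i(\delta,a)+i(\delta,D)=0$, contradicting
Lemma~\ref{lemma:fill}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

As in \cite{CH}, we start from two facts due to Honda, Kazez and
Mati\'c. First, every pair $(S,h)$ has a right-veering stabilization
\cite[Proposition~6.1]{HKM}. Second, every stabilization of a
right-veering pair is right-veering: the right-veering maps include
the positive Dehn twists, and are closed under composition and under
extension by the identity over a band \cite[Section~2]{HKM}.

A band joining two boundary components lowers their number by one.
Two bands whose feet alternate along a connected boundary keep it
connected and raise the genus by one. After stabilizing, we may
therefore assume that $h$ is right-veering, $\bdry S$ is connected,
and $S$ has positive genus. It remains to find a pseudo-Anosov
stabilization with connected boundary.

\s\n {\bf Step 1: Two bands and a filling pair.} Let $F$ be the
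closed surface of the same genus as $S$, and choose two curves $u$
and $v$ which fill $F$. On the torus take a meridian and a longitude;
in higher genus take the geodesic representatives of a filling pair,
which exists by \cite[Proposition~3.5]{FM}. Identify $S$ with the
complement in $F$ of a small open disk centered at a point of $u-v$.
Let $c$ be the boundary of a slightly larger concentric disk, and let
$A$ be the annulus between $c$ and $\bdry S$. Since $c$ is parallel
to $\bdry S$, we have $h(c)=c$.

The arc $\alpha=u\cap S$ meets $A$ in two radial segments. Let
$\varepsilon\subset A$ be a small semicircle around one endpoint of
$\alpha$, with its ends on $\bdry S$; it crosses $\alpha$ once.
Attach a band $B_1$ at the ends of $\alpha$ and a band $B_2$ at the
ends of $\varepsilon$. Their feet alternate, so $S'=S\cup B_1\cup
B_2$ has connected boundary. Close up $\alpha$ and $\varepsilon$
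along the cores of the bands to obtain $a$ and $e$, respectively, and
set
$$D=v\cup c\cup e.$$
The three components of $D$ are disjoint. All of $a,e,c,v$ are curves
in $S'$ in the sense of Section~2: the first two cross once, $c$ has
positive genus on both sides, and $v$ is not null-homotopic in $F$.

We claim that $a$ and $D$ fill $S'$. On the side of $c$ containing
$v$, the regions are the polygons of $F-(u\cup v)$, with two
half-disks removed along $u$. This only increases the number of
sides. On the other side of $c$, the arcs $\alpha$ and $\varepsilon$
cut $A$ into four disks, each meeting $\bdry S$ in one arc, and the
cores cut the bands into four strips. These disks and strips follow
one another alternately along $\bdry S'$ and form a collar of it.
This proves the claim.

\s\n {\bf Step 2: Two stabilizations.} By Lemma~\ref{lemma:key} we
can choose $n$ so that
$$h'=R_bhR_a,\qquad\mbox{where } b=R_c^nR_D(a)=R_c^{n+1}R_vR_e(a),$$
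is freely isotopic to a pseudo-Anosov homeomorphism of $S'$. Since
$hR_a=R_{h(a)}h$, we have
$$h'=R_bR_{h(a)}h.$$
The curve $h(a)$ lies in $S\cup B_1$ and agrees with $a$ on $B_1$, so
$(S\cup B_1,R_{h(a)}h)$ is an elementary stabilization of $(S,h)$.
The curve $a$ misses $B_2$ and crosses $e$ once, so $R_e(a)$ crosses
the co-core of $B_2$ exactly once. The same is true of $b$, because
$R_c$ and $R_v$ are supported in $S$. Thus $(S',h')$ is an elementary
stabilization of $(S\cup B_1,R_{h(a)}h)$. Being a stabilization of a
right-veering pair, it is right-veering, and
Theorem~\ref{thm:main} follows. \hfill$\Box$

\s Only the last sentence of Steps 1 and 2 used that $h$ is
right-veering, so we have also shown:

\begin{cor}
If $S$ has positive genus and connected boundary, then for every $h$
there are two successive elementary stabilizations of $(S,h)$ whose
result has connected boundary and monodromy freely isotopic to a
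pseudo-Anosov homeomorphism.
\end{cor}

\end{document}
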